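\documentclass[pra,twocolumn]{revtex4}
\usepackage{bm,amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}
\begin{document}
\title{Exact ground state symmetry of multimode Jahn-Teller and cavity QED systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cavity QED systems can realize Jahn-Teller models, whose ground state
symmetry is commonly inferred from an adiabatic Berry phase. Here it
is determined without approximations, for arbitrary linear couplings
and any finite number of modes. It is proved that the ground level
keeps the symmetry of the bare level for every orbital doublet and
triplet, for large classes of icosahedral models, and for isotropic
$SU(N)$ gauge potentials. Explicit lower bounds on the gap and on the
vacuum weight are derived. For the multimode $\varepsilon\times E$
model with any atomic splitting, the lowest levels of all angular
momenta are completely ordered. This fixes the direction of the
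anomalous Hall rotation of the lowest dressed states at every coupling
strength.
\end{abstract}
\maketitle

\section{Introduction}
In 2009, Larson reviewed how an atom in a cavity can imitate
Jahn-Teller molecules, particles in non-Abelian gauge potentials, and
the anomalous Hall effect~\cite{larson}. The tool was a quadrature
representation of the fields, and the predictions rested on adiabatic
potentials, effective forces, and numerical examples with one or two
degenerate modes~\cite{larsonjt,larsongauge,larsonhall}. It is natural
to ask what remains true when the motion is not adiabatic and modes of
many frequencies take part.

The most basic prediction concerns the ground state. In most linear
Jahn-Teller models it is found to have the degeneracy and symmetry of
the uncoupled level, however strong the coupling~\cite{bp}. This rule
has been traced to the Berry phase~\cite{ham,manini,ribeiro}, by
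arguments that need the adiabatic approximation. It is not a
consequence of symmetry alone, since it fails for one of the
icosahedral $\mathrm{h}\times\mathrm{H}$ models~\cite{moate,rios}.
Only recently did Iwahara prove the rule for the $\varepsilon\times E$
model with a single frequency, where he in fact ordered the $n$'th
levels of all angular momenta for every $n$~\cite{iwahara}. He pointed
out that his argument breaks down for modes of different frequencies,
and left that case open. We know of no proof for general triplets or
quartets.

In the present paper we prove the rule for all orbital doublets and
triplets and for several larger multiplets, with arbitrary frequencies
and couplings. This follows from a general comparison with a displaced
oscillator, which also bounds the gap (Secs.~\ref{sjt} and
\ref{sgauge}). By a second method we order the lowest levels of all
angular momenta in the multimode $\varepsilon\times E$ model, keeping
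the atomic splitting that drives the Hall effect (Sec.~\ref{shall}).

Throughout, an atom with $N$ levels interacts with finitely many modes
of frequencies $\omega_k>0$. With $\hbar=1$ and
$\hat X_k=(\hat a_k+\hat a_k^\dagger)/\sqrt2$, the Hamiltonian is
\begin{equation}\label{ham}
H=\sum_k\omega_k\hat a_k^\dagger\hat a_k+H_a
+\sqrt2\sum_k\hat A_k\hat X_k .
\end{equation}
Here $H_a$ and $\hat A_k$ are Hermitian $N\times N$ matrices, and not
all $\hat A_k$ vanish. A quarter turn in the phase space of each mode
converts the momentum coupling used in Ref.~\cite{larson} into this
form. The spectrum is discrete, and we list it with multiplicities as
$E_0\le E_1\le\dots$. We write $\hat\Pi$ for the projector onto the
field vacuum, which has rank $N$, and $\omega_{\min}$ for the smallest
frequency.

\section{Jahn-Teller systems}\label{sjt}
In molecular physics the couplings are constrained by a point
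group~\cite{bp}. By a {\it linear Jahn-Teller system} we mean the
Hamiltonian (\ref{ham}) with $H_a=0$ and real $\hat A_k$, invariant
under a finite group. The group acts by real orthogonal matrices on
the atom and on each set of degenerate modes, and the action on the
atom is irreducible over the real numbers. Our first result is the
following.

{\it For $N=2$ and $N=3$, the ground level of a linear Jahn-Teller
system transforms as the bare atomic level. It is exactly $N$-fold
degenerate, except possibly when $N=2$ and the group acts as the
cyclic group of order four.}

We first derive a bound that makes no use of symmetry, and then apply
it model by model. The cases $N=4$ and $N=5$ are treated in
Sec.~\ref{sico}.

\subsection{A general bound}
On two copies of the atomic space we define
\begin{equation}
\hat\Gamma_\omega=\sum_{k:\,\omega_k=\omega}\hat A_k\otimes\hat A_k,
\qquad
\hat K(\ell)=\sum_\omega e^{-\omega\ell}\,\hat\Gamma_\omega ,
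\end{equation}
where $\omega$ runs over the distinct frequencies. An orthonormal
atomic basis is called {\it positive} if the off-diagonal elements of
$-H_a$ are non-negative, and so are those of $\hat K(\ell)$ in the
product basis for every $\ell>0$. We make two assumptions for each
$\omega$.
\begin{itemize}
\item[(A)] $\sum_{k:\,\omega_k=\omega}\hat A_k^2$ is a number
$\kappa_\omega$ times the identity.
\item[(B)] $\hat\Gamma_\omega$ is a finite sum
$\sum_b\hat B_b\otimes\hat B_b$, where each $\hat B_b$ is Hermitian
and diagonal in some positive basis.
\end{itemize}
The basis in (B) may depend on $b$, so the couplings need not commute.
Their total strength is measured by the Huang-Rhys factor
$\mathcal S=\sum_\omega\kappa_\omega/\omega^2$.

{\it If (A) and (B) hold, every normalized ground state $\psi$ obeys}
\begin{equation}\label{overlap}
\langle\psi|\hat\Pi|\psi\rangle\ge e^{-\mathcal S},
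\end{equation}
{\it and the spectrum obeys}
\begin{equation}\label{gap}
E_N-E_0\ge\omega_{\min}\,e^{-2\mathcal S}.
\end{equation}

The number of modes does not enter these bounds. By (\ref{overlap}),
$\hat\Pi$ maps the ground level injectively into the atomic space. It
also commutes with every symmetry that acts separately on the atom and
on the field and leaves the vacuum fixed. The ground level is
therefore equivalent to a subrepresentation of the bare level, and to
all of it if the latter is irreducible. For a linear Jahn-Teller
system both $H$ and the group are real in the Fock basis, so
irreducibility over the real numbers is enough. Thus (A) and (B) imply
the symmetry rule, and (\ref{gap}) then bounds the gap above the
ground level.

\subsection{Derivation of the bound}
We expand the partition function in the retarded atomic interaction,
as is done in quantum Monte Carlo methods~\cite{weber}. Reading such
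an expansion as a random set of time intervals, and comparing it with
a Poisson process, are ideas from polaron theory~\cite{mv,bmsv}.
Vacuum overlaps of spin-boson models have been studied with positive
path measures in Refs.~\cite{hhl,bhkp,hp}. The step that handles
non-commuting couplings is the inequality (\ref{key}) below.

We begin by adding one auxiliary mode $\hat b_\omega$ for each
frequency, and define
\begin{align}
\tilde H&=H+\sum_\omega\left[\omega\hat b_\omega^\dagger\hat b_\omega
+\sqrt{\kappa_\omega}\,(\hat b_\omega+\hat b_\omega^\dagger)\right],\\
H_{sc}&=H_f+\sum_\omega\sqrt{2\kappa_\omega}\,
(\hat b_\omega+\hat b_\omega^\dagger).
\end{align}
Here $H_f$ is the free Hamiltonian of all the modes $\hat a_k$ and
$\hat b_\omega$, and the scalar model $H_{sc}$ contains no atom. In
$\tilde H$ the auxiliary modes are independent of the rest, and their
ground state $\chi$ is a coherent state with vacuum weight
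$e^{-\mathcal S}$. They change $\hat K(\ell)$ into
\begin{equation}
\tilde K(\ell)=\hat K(\ell)+\kappa(\ell),\qquad
\kappa(\ell)=\sum_\omega\kappa_\omega e^{-\omega\ell}.
\end{equation}
Since
$2(\hat A_k)_{ii}(\hat A_k)_{pp}\ge-(\hat A_k^2)_{ii}-(\hat A_k^2)_{pp}$,
the diagonal elements of $\hat K(\ell)$ are at least $-\kappa(\ell)$.
In a positive basis, {\it all} elements of $\tilde K(\ell)$ and of
$e^{-tH_a}$, $t\ge0$, are therefore non-negative.

Next we expand $\mathrm{Tr}\,e^{-\beta\tilde H}$ in the coupling. The
coupling is bounded relative to $(H_f+1)^{1/2}$, so H\"older's
inequality bounds the trace norm of the $p$'th Dyson term by
$C^{p+1}/(p/2)!$ for some $C$, and the series converges. By Wick's
theorem the field operators are contracted in pairs, with propagator
$\sum_{n\in\mathbb Z}e^{-\omega|t-t'+n\beta|}$. Each term of this sum
can be drawn as an {\it arc} $c=(t,\ell)$ on a circle of circumference
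$\beta$. The arc starts at $t\in[0,\beta)$, has length $\ell>0$, and
may wind several times. We obtain
\begin{equation}\label{arcs}
\mathrm{Tr}\,e^{-\beta\tilde H}=Z_f\,\Xi,\qquad
\Xi=\sum_{n\ge0}\frac1{n!}\int W(D)\,d^nc ,
\end{equation}
where $Z_f=\mathrm{Tr}\,e^{-\beta H_f}$ refers to the field alone,
$D=\{c_1,\dots,c_n\}$, and $dc=dt\,d\ell$. The weight $W(D)$ is an
atomic trace around the circle. The two tensor factors of
$\tilde K(\ell_i)$ are inserted at the two ends of the arc $c_i$, and
consecutive end points a time $t$ apart are joined by $e^{-tH_a}$.
Coinciding end points have measure zero and are ordered by any fixed
rule.

We claim that for every $D$ and every further arc $c=(t,\ell)$,
\begin{equation}\label{key}
0\le W(D\cup c)\le2\kappa(\ell)\,W(D).
\end{equation}
The left inequality follows by evaluating the trace in any positive
basis. For the right one, let $W_D(\hat M,\hat M')$ be the trace
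$W(D)$ with two more matrices $\hat M$ and $\hat M'$ inserted at the
ends of $c$. Take one of the matrices $\hat B_b$ of (B), and a
positive basis in which $\hat B_b=\sum_ix_i|i\rangle\langle i|$. All
the numbers $W_D(|i\rangle\langle i|,|p\rangle\langle p|)$ are
non-negative, so $2x_ix_p\le x_i^2+x_p^2$ gives
\begin{equation}
2W_D(\hat B_b,\hat B_b)\le W_D(\hat B_b^2,1)+W_D(1,\hat B_b^2).
\end{equation}
This no longer refers to a basis, and can be summed over $b$.
Multiplying together the two tensor factors of $\hat\Gamma_\omega$
shows that $\sum_b\hat B_b^2=\kappa_\omega$. Hence
$\hat\Gamma_\omega$ contributes at most
$\kappa_\omega e^{-\omega\ell}W(D)$ to $W(D\cup c)$. The auxiliary
modes contribute exactly $\kappa(\ell)W(D)$, and (\ref{key}) follows.

Now put $\beta=m\tau$ and mark $m$ equally spaced times on the circle.
Let $\hat Q$ be one minus the projector onto the vacuum of all modes,
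the auxiliary ones included. Suppose that this vacuum projector is
inserted at a non-empty set of marked times. Wick's theorem then holds
between successive insertions, with the vacuum propagator
$e^{-\omega|t-t'|}$. The result is (\ref{arcs}) without the factor
$Z_f$, restricted to arcs that cover none of those times. Expanding
the $m$ factors $\hat Q$ and using inclusion-exclusion, we find
\begin{equation}\label{ratio}
\frac{\mathrm{Tr}\,(\hat Qe^{-\tau\tilde H})^m}
{\mathrm{Tr}\,e^{-m\tau\tilde H}}=1-\frac{1-p}{Z_f}.
\end{equation}
Here $p$ is the probability, for the weights $W/\Xi$, that every
marked time is covered by some arc.

The same formula holds for $H_{sc}$, with the same $Z_f$ and some
probability $p_{sc}$. Its weights are $\prod_i2\kappa(\ell_i)$, so its
arcs form a Poisson process of intensity $2\kappa(\ell)\,dt\,d\ell$.
By (\ref{key}), the function $f(D)=W(D)/\prod_i2\kappa(\ell_i)$ is
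non-negative, bounded, and does not increase when an arc is added. The
indicator $I(D)$ that all marked times are covered does not decrease.
The Harris-FKG inequality states that a decreasing and an increasing
square integrable function of a Poisson process have non-positive
covariance~\cite{lp}. In terms of Poisson averages,
\begin{equation}
p=\frac{\langle fI\rangle}{\langle f\rangle}\le\langle I\rangle=p_{sc}.
\end{equation}

The ratio (\ref{ratio}) is thus no larger for $\tilde H$ than for
$H_{sc}$. For a positive trace class operator $\hat O$ one has
$(\mathrm{Tr}\,\hat O^m)^{1/m}\to\|\hat O\|$. Letting $m\to\infty$ at
fixed $\tau$ therefore gives
\begin{equation}
\|\hat Qe^{-\tau(\tilde H-\tilde E_0)}\hat Q\|\le
\|\hat Qe^{-\tau(H_{sc}-E_{sc})}\hat Q\| ,
\end{equation}
with $\tilde E_0$ and $E_{sc}$ the two ground state energies. The
scalar model has gap $\omega_{\min}$ and a coherent ground state
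$\chi_{sc}$ of vacuum weight $e^{-2\mathcal S}$. With
$x=e^{-\tau\omega_{\min}}$ we have
$e^{-\tau(H_{sc}-E_{sc})}\le x+(1-x)|\chi_{sc}\rangle\langle\chi_{sc}|$,
and so
\begin{equation}\label{master}
\|\hat Qe^{-\tau(\tilde H-\tilde E_0)}\hat Q\|\le
1-e^{-2\mathcal S}\left(1-e^{-\tau\omega_{\min}}\right).
\end{equation}

Both bounds are limits of (\ref{master}). If $\psi$ is a ground state
of $H$, then $\psi\otimes\chi$ is one of $\tilde H$, and the left side
is at least
$\|\hat Q(\psi\otimes\chi)\|^2=1-e^{-\mathcal S}\langle\psi|\hat\Pi|\psi\rangle$.
Letting $\tau\to\infty$ proves (\ref{overlap}). Further, since
$\hat\Pi$ has rank $N$, some normalized combination $\phi$ of the
lowest $N+1$ eigenstates of $H$ has $\hat\Pi\phi=0$. The state
$\phi\otimes\chi$ is unchanged by $\hat Q$, so the left side is at
least $e^{-\tau(E_N-E_0)}$. Comparing first orders in $\tau\to0$
proves (\ref{gap}).

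\subsection{The doublet and triplet models}
For a linear Jahn-Teller system, (A) holds by Schur's lemma. To check
(B), we split the real symmetric matrices into subspaces $\mu$ that
are irreducible over the real numbers. Let
$\hat\Gamma_\mu=\sum\hat B\otimes\hat B$, summed over a basis of $\mu$
that is orthonormal in the trace inner product. If the subspaces are
mutually inequivalent, Schur's lemma gives
\begin{equation}\label{schur}
\hat\Gamma_\omega=\sum_\mu c_{\omega\mu}\hat\Gamma_\mu,\qquad
\hat K(\ell)=\sum_\mu K_\mu(\ell)\hat\Gamma_\mu,
\end{equation}
with $c_{\omega\mu}\ge0$ and
$K_\mu(\ell)=\sum_\omega c_{\omega\mu}e^{-\omega\ell}$. For the same
reason, $\hat\Gamma_\mu$ is a positive multiple of the group average
of $\hat B\otimes\hat B$ for any non-zero $\hat B$ in $\mu$. The group
maps positive bases to positive bases. It is therefore enough to find,
in each $\mu$, {\it one} non-zero matrix that is diagonal in a
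positive basis.

We denote the multiples of the identity by $\mathrm a$, and write
$\simeq$ for equality up to a multiple of the identity. The sum of all
the $\hat\Gamma_\mu$ is
\begin{equation}\label{iso}
\hat\Gamma_{iso}=\tfrac12\left(\hat F+|\Theta\rangle\langle\Theta|\right),
\end{equation}
where $\hat F$ exchanges the two copies and
$|\Theta\rangle=\sum_i|i\rangle|i\rangle$ in a real basis. Its
elements are non-negative in every orthonormal basis whose vectors are
permuted by complex conjugation.

For a doublet, the group acts as a cyclic or dihedral group with
rotations of order $n\ge3$. If $n\ne4$, the traceless matrices form
one irreducible subspace. This is the $\varepsilon\times E$ model, and
$\hat K\simeq K_\varepsilon\hat\Gamma_{iso}$. Every real basis is
positive, and (B) holds. In the dihedral case $n=4$, $\hat\sigma_z$
and $\hat\sigma_x$ span inequivalent subspaces, and
$\hat K\simeq K_1\hat\sigma_z\otimes\hat\sigma_z
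+K_2\hat\sigma_x\otimes\hat\sigma_x$ with $K_1,K_2\ge0$. The real
eigenbases of both matrices are positive, and (B) holds again.

In the cyclic case $n=4$ the symmetry is automatic. We discard the
combinations of modes that do not couple, as they are empty in the
ground state. The square of the generator is then the identity on the
field and $-1$ on the atom, so every level consists of copies of the
doublet. We make no claim on their number.

For a triplet, the group acts, up to signs, as the tetrahedral,
octahedral, or icosahedral rotation group. In the last case, the
$\mathrm h\times\mathrm T$ model, the traceless matrices are
irreducible and again every real basis is positive. The other two give
the $(\varepsilon+\mathrm t_2)\times\mathrm T$ model. With
$\hat n_i=|i\rangle\langle i|$ and
$\hat\lambda_{ij}=|i\rangle\langle j|+|j\rangle\langle i|$ in the
cubic basis,
\begin{equation}
\hat\Gamma_\varepsilon\simeq\sum_i\hat n_i^{\otimes2},\qquad
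\hat\Gamma_{\mathrm t_2}=\frac12\sum_{i<j}\hat\lambda_{ij}^{\otimes2}.
\end{equation}
The cubic basis is positive and diagonalizes the $\varepsilon$
matrices. The $\mathrm t_2$ matrix $\hat\lambda_{12}$ is diagonal in
the basis $|\pm\rangle=(|1\rangle\pm|2\rangle)/\sqrt2$, $|3\rangle$.
This basis is positive as well, because
\begin{equation}
\begin{aligned}
\hat n_1^{\otimes2}+\hat n_2^{\otimes2}&=
\tfrac12(\hat n_++\hat n_-)^{\otimes2}+\tfrac12\hat\lambda_{+-}^{\otimes2},\\
\hat\lambda_{13}^{\otimes2}+\hat\lambda_{23}^{\otimes2}&=
\hat\lambda_{+3}^{\otimes2}+\hat\lambda_{-3}^{\otimes2}.
\end{aligned}
\end{equation}
This completes the proof for $N=2$ and $N=3$. No relation between the
$\varepsilon$ and $\mathrm t_2$ frequencies or couplings was needed.

The triplet also shows how good the bounds are. With only
$\varepsilon$ modes, each $|i\rangle$ times a coherent state is a
ground state, and (\ref{overlap}) is an equality. With only
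$\mathrm t_2$ modes, the gap at strong coupling is a tunneling
splitting, known to fall exponentially with $\mathcal S$~\cite{bp}.
The exponential form of (\ref{gap}) is thus needed, although we do not
claim that the factor two is optimal.

\subsection{The quartet and quintet models}\label{sico}
Orbital levels with $N>3$ occur for the icosahedral group. The quartet
$\mathrm G$ and the quintet $\mathrm H$ can both be realized as the
functions with zero sum on $q=N+1$ points. For $q=5$ the group acts by
even permutations, and for $q=6$ it permutes the six fivefold axes.
Let $|v_\alpha\rangle$ be the projection of the $\alpha$'th unit
vector onto this space, and put
\begin{equation}
\hat V=\sum_{\alpha=1}^q\left(|v_\alpha\rangle\langle v_\alpha|\right)^{\otimes2}.
\end{equation}
In an orthonormal basis of functions $f_i(\alpha)$,
\begin{equation}\label{vel}
\langle f_if_p|\hat V|f_jf_l\rangle=
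\sum_\alpha f_i^*(\alpha)f_j(\alpha)f_p^*(\alpha)f_l(\alpha).
\end{equation}

A useful choice, which we call basis I, consists of
$f_0\propto(1,\dots,1,1-q)$ and the functions
$f_p(\alpha)\propto e^{2\pi ip\alpha/(q-1)}$ for $\alpha<q$,
$f_p(q)=0$, where $p=1,\dots,q-2$. All normalization constants are
taken positive. In (\ref{vel}), the terms $\alpha<q$ form a character
sum, which is positive or zero. The term $\alpha=q$ is $f_0(q)^4$ or
zero. Hence $\hat V$ has non-negative elements in basis I, and by
(\ref{iso}) so has $\hat\Gamma_{iso}$.

For the quintet, the traceless parts of the matrices
$|v_\alpha\rangle\langle v_\alpha|$ span a subspace of type
$\mathrm h$, describing pentagonal distortions, with
$\hat\Gamma_{\mathrm h}\simeq\frac32\hat V$. If all couplings lie in
this subspace, basis I is positive, and it diagonalizes
$|v_q\rangle\langle v_q|$. {\it The pentagonal
$\mathrm h\times\mathrm H$ model thus has exactly one $\mathrm H$
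quintet as its ground level, for any set of modes.} The known
counterexample has trigonal distortions~\cite{moate}.

For the quartet, the symmetric matrices split as
$\mathrm a+\mathrm g+\mathrm h$, and (\ref{schur}) applies. We show
that {\it the ground level of the
$(\mathrm g+\mathrm h)\times\mathrm G$ model is exactly one
$\mathrm G$ quartet whenever $K_{\mathrm g}(\ell)-K_{\mathrm h}(\ell)$
does not change sign}. This covers any number of $\mathrm g$ modes
alone, any number of $\mathrm h$ modes alone, and arbitrary couplings
at a common frequency.

The five matrices $|v_\alpha\rangle\langle v_\alpha|$ span
$\mathrm a+\mathrm g$. Their Gram matrix is
$\frac35\delta_{\alpha\alpha'}+\frac1{25}$, so that
$\hat V=\frac45\hat\Gamma_{\mathrm a}+\frac35\hat\Gamma_{\mathrm g}$
and $\hat\Gamma_{\mathrm h}\simeq\hat\Gamma_{iso}-\frac53\hat V$.
Consequently
\begin{equation}\label{two}
\begin{aligned}
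\hat K&\simeq K_{\mathrm h}\hat\Gamma_{iso}
+\tfrac53(K_{\mathrm g}-K_{\mathrm h})\hat V\\
&\simeq K_{\mathrm g}\hat\Gamma_{iso}
+(K_{\mathrm h}-K_{\mathrm g})\hat\Gamma_{\mathrm h}.
\end{aligned}
\end{equation}
If $K_{\mathrm g}\ge K_{\mathrm h}$, the first line shows that basis I
is positive. If $K_{\mathrm h}\ge K_{\mathrm g}$ we use basis II,
\begin{equation}
\begin{aligned}
f_0&=(3,3,-2,-2,-2)/\sqrt{30},\\
f_1&=(1,-1,0,0,0)/\sqrt2,\\
f_\pm&=(0,0,1,e^{\pm2\pi i/3},e^{\mp2\pi i/3})/\sqrt3 .
\end{aligned}
\end{equation}
An off-diagonal element of $\hat\Gamma_{iso}$ is half the number of
ways to split the four factors in (\ref{vel}) into two complex
conjugate pairs. The off-diagonal elements for which $\hat V$ does not
vanish are, listed by these factors,
\begin{equation}
\begin{array}{c|ccc}
\text{factors}&\hat\Gamma_{iso}&\hat V&\hat\Gamma_{\mathrm h}\\ \hline
f_0^2f_1^2&1/2&3/10&0\\
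f_0^2f_+f_-&1/2&2/15&5/18\\
f_+^2f_-^2&1&1/3&4/9\\
f_0f_\pm^3&0&-2/\sqrt{90}&\sqrt{10}/9
\end{array}
\end{equation}
The last column is non-negative, so basis II is positive by the second
line of (\ref{two}).

It remains to find matrices in $\mathrm g$ and $\mathrm h$ that are
diagonal in these bases. Both subspaces are invariant under all
permutations of the five points. For basis I, consider the subgroup of
symmetries of the square with corners $1,2,3,4$. For basis II,
consider the permutations that preserve $\{1,2\}$. In either case the
quartet splits into three inequivalent irreducible parts spanned by
basis vectors. The invariant matrices are the combinations of the
three projectors, and are diagonal. Each subgroup has two orbits on
the five points, so $\mathrm a+\mathrm g$ contains two independent
invariant matrices. There is then one in each of $\mathrm a$,
$\mathrm g$, and $\mathrm h$, which proves (B).

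\section{Effective gauge potentials}\label{sgauge}
Up to constant factors, the matrices $\hat A_k$ are the components of
the vector potential of Refs.~\cite{larson,larsongauge}. An Abelian
potential can be diagonalized once and for all, while a non-Abelian
one cannot. Assumption (B) asks only that one component at a time be
diagonalized, and it covers the following potentials.

\subsection{Non-Abelian $SU(2)$ gauge potential}
Let the atom be a spin $s$ with $H_a=0$. Let the modes come in
degenerate triples, with couplings proportional to
$(\hat S_x,\hat S_y,\hat S_z)$ and with a frequency and strength that
may differ between triples. Then (A) holds, and $\hat K(\ell)$ is a
positive multiple of
\begin{equation}
\hat S_z\otimes\hat S_z+\tfrac12\left(\hat S_+\otimes\hat S_-
+\hat S_-\otimes\hat S_+\right).
\end{equation}
The standard eigenbasis of $\hat S_z$ is positive, and so are its
rotations, which gives (B). {\it The ground level is a single
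multiplet of total angular momentum $s$ at every coupling.} For
$s=1/2$ this is the multimode form of a trapped particle with Weyl
spin-orbit coupling.

\subsection{Non-Abelian $SU(N)$ gauge potential}
Now let the modes come in degenerate sets of $N^2-1$, each set coupled
with a common strength to the generalized Gell-Mann matrices
$\hat\lambda_b$. Again (A) holds. Since
$\sum_b\hat\lambda_b\otimes\hat\lambda_b\simeq2\hat F$, the condition
on $\hat K$ is met in every orthonormal basis.

We may even allow an arbitrary $H_a$. Define the $\hat\lambda_b$ with
respect to its eigenbasis. Each of them is diagonalized by mixing at
most two basis vectors. In the new basis $H_a$ has at most one pair of
off-diagonal elements, and a choice of phase makes them non-positive.
Hence (B) holds, and with it (\ref{overlap}) and (\ref{gap}).
{\it For $H_a=0$ the ground level is exactly one fundamental
multiplet.}

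By (\ref{iso}), the same argument applies if only the real Gell-Mann
matrices are coupled and $H_a$ is real. These are the $O(N)$ symmetric
Jahn-Teller models, including the equally coupled
$(\mathrm g+2\mathrm h)\times\mathrm H$ one. Their $N$-fold ground
state degeneracy, derived adiabatically in Ref.~\cite{ribeiro}, is
therefore exact.

\section{Anomalous Hall effect}\label{shall}
In the $\varepsilon\times E$ model with an atomic splitting $\Omega$,
an oscillation of one cavity mode gradually turns into the other
mode~\cite{larson,larsonhall}. The splitting takes the model outside
the cases treated above, and the rotation involves excited levels, so
a different argument is needed. We consider a spin $s\ge1/2$ and $M$
pairs of modes,
\begin{equation}\label{planar}
\begin{aligned}
H={}&\sum_{\nu=1}^M\frac{\omega_\nu}2\left(\hat P_{x\nu}^2+\hat P_{y\nu}^2
+\hat X_\nu^2+\hat Y_\nu^2\right)+U(\hat S_z)\\
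&+\sum_{\nu=1}^Mg_\nu\left(\hat X_\nu\hat S_x+\hat Y_\nu\hat S_y\right),
\end{aligned}
\end{equation}
where $U$ is any real function. We take the $\omega_\nu$ distinct and
the $g_\nu$ non-zero, which amounts to discarding uncoupled
combinations of modes. The angular momentum
$\hat J=\hat S_z+\sum_\nu(\hat X_\nu\hat P_{y\nu}-\hat Y_\nu\hat P_{x\nu})$
is conserved. Let $E(j)$ be the lowest energy with $\hat J=j$, where
$j\in\mathbb Z+s$. Our second result is the following.

{\it The lowest state for each $j$ is unique. If $j\ne j'$ and
$|m-j|\le|m-j'|$ for all $m=-s,\dots,s$, then}
\begin{equation}\label{closer}
E(j)<E(j').
\end{equation}
{\it For $s=1/2$ and $U=\Omega\hat S_z$ with $\Omega>0$, the ordering
is complete,}
\begin{equation}\label{order}
E(-\tfrac12)<E(\tfrac12)<E(-\tfrac32)<E(\tfrac32)<\cdots .
\end{equation}
{\it For $\Omega=0$ one has $E(j)=E(-j)$, and this energy increases
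strictly with $|j|$.}

The last statement answers the multimode question of
Ref.~\cite{iwahara} for the lowest level of every $j$.

\subsection{Level ordering}
We combine three known devices: the mapping of modes onto a
chain~\cite{chain}, the even and odd combinations behind the Griffiths
inequalities~\cite{ginibre}, and the sign argument of Lieb and
Mattis~\cite{lm}. They will be applied to partial sums of the angular
momenta along the chain.

In the coordinates $\bar x_\nu=(X_\nu,Y_\nu)/\sqrt{\omega_\nu}$ all
masses are one, the force constants are $\omega_\nu^2$, and the
couplings are $\gamma_\nu=g_\nu\sqrt{\omega_\nu}$. The vectors with
components $\omega_\nu^{2n}\gamma_\nu$, $n=0,\dots,M-1$, are linearly
independent. Orthonormalizing them gives planar coordinates
$\bar y_1,\dots,\bar y_M$ in which the potential and the coupling read
\begin{equation}
\frac12\sum_{i=1}^Md_i\bar y_i^{\,2}
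-\sum_{i=1}^{M-1}t_i\,\bar y_i\cdot\bar y_{i+1}
-t_0\,\bar y_1\cdot(\hat S_x,\hat S_y).
\end{equation}
No $t_i$ vanishes, and by choosing the signs of the $\bar y_i$ we make
all of them positive.

Let $(r_i,\theta_i)$ be the polar coordinates of $\bar y_i$. We expand
in the states $|m\rangle\prod_ie^{in_i\theta_i}$, and label them by
\begin{equation}
u_0=m,\qquad u_i=m+n_1+\dots+n_i .
\end{equation}
The last label $u_M=j$ is fixed. A transfer of angular momentum
between neighbors changes only one of the others. With $\hat D_i$
raising $u_i$ by one, the Hamiltonian for a given $j$ becomes
\begin{equation}\label{hj}
\begin{aligned}
H_j={}&\sum_{i=1}^M\left[-\frac1{2r_i}\partial_{r_i}r_i\partial_{r_i}
+\frac{d_ir_i^2}2+\frac{(u_i-u_{i-1})^2}{2r_i^2}\right]\\
&+U(u_0)-t_0r_1\hat S_x\\
&-\frac12\sum_{i=1}^{M-1}t_ir_ir_{i+1}\left(\hat D_i+\hat D_i^{-1}\right).
\end{aligned}
\end{equation}
Here $\hat S_x$ acts on $u_0$ alone, and the measure is
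$d\rho=\prod_ir_idr_i$.

The off-diagonal elements of (\ref{hj}) are non-positive, and the
non-zero ones connect all labels $\xi=(u_0,\dots,u_{M-1})$. These two
facts imply that the lowest state is unique and has strictly positive
components $\psi_\xi(r)$. Indeed, if $\psi$ is a real lowest state,
the function with components $|\psi_\xi|$ has no larger energy. It is
thus a lowest state too, and hence smooth. Each $|\psi_\xi|$ is then a
non-negative supersolution of a scalar Schr\"odinger equation on
$(0,\infty)^M$. By the strong maximum principle~\cite{gt}, it is
either positive everywhere or identically zero. In the second case its
equation forces the neighboring components, and so all components, to
vanish. No component of a real lowest state can therefore have a zero.
This rules out two independent lowest states, and gives
$\psi_\xi=\pm|\psi_\xi|$ with one overall sign.

To compare $j$ with $j'$ we introduce
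\begin{equation}
w_i=\mathrm{sgn}(j-j')\left(u_i-\frac{j+j'}2\right).
\end{equation}
The two sectors now differ only by the sign of $w_M=\pm|j-j'|/2$.
Hence
\begin{equation}
H_j=H_c-\hat R,\quad H_{j'}=H_c+\hat R,\quad
\hat R=\frac{|j-j'|}{2r_M^2}\,w_{M-1},
\end{equation}
with a common part $H_c$. The assumption for (\ref{closer}) says
precisely that $w_0\ge0$. Since $s\ge1/2$, at least one value of $w_0$
is positive.

For $1\le i<M$, the variable $w_i$ runs over the integers or the
half-integers. We pass to the {\it parity basis}
$(|w\rangle\pm|{-w}\rangle)/\sqrt2$ with $w>0$, together with
$|0\rangle$ in the integer case. In this basis $w_i^2$ is diagonal,
$w_i$ flips the parity with amplitude $|w_i|$, and
$\hat D_i+\hat D_i^{-1}$ has non-negative off-diagonal elements. The
cross terms of the centrifugal energy are $-w_{i-1}w_i/r_i^2$. It
follows that $H_c$ has non-positive off-diagonal elements, while
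$\hat R\ne0$ has non-negative elements. Moreover, $H_c$ alone connects
all labels. The term $\hat S_x$ changes $w_0$, the shifts change each
$|w_i|$, the product $w_0w_1$ flips the first parity, and
$w_{i-1}w_i$ flips two neighboring ones. The positivity argument above
thus applies to $H_j$ in the parity basis as well.

Let $\psi$ be the real, normalized lowest state of $H_{j'}$, and
define $\phi$ by $\phi_\xi=|\psi_\xi|$ in the parity basis. This is an
allowed trial state for $H_j$. To see this, note that each centrifugal
term is non-negative and splits into finite blocks labeled by the
$|w_i|$. In no block does its expectation value increase, and the
radial kinetic energy is unchanged. The total kinetic energy is
therefore finite, and the sets $r_i=0$, being of codimension two,
impose no further condition. The same remark justifies taking absolute
values within one sector. We now have
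\begin{equation}\label{diff}
\begin{aligned}
E(j')-{}&\langle\phi|H_j|\phi\rangle\\
={}&\int d\rho\sum_{\xi\ne\xi'}|(H_c)_{\xi\xi'}|
\left(\phi_\xi\phi_{\xi'}-\psi_\xi\psi_{\xi'}\right)\\
&+\int d\rho\sum_{\xi,\xi'}R_{\xi\xi'}
\left(\phi_\xi\phi_{\xi'}+\psi_\xi\psi_{\xi'}\right).
\end{aligned}
\end{equation}
Every term is non-negative, so $E(j)\le E(j')$. Suppose that equality
holds. Then $\phi$ is the lowest state of $H_j$ and is strictly
positive, so each $\psi_\xi$ has a constant sign. The first sum in
(\ref{diff}) must vanish, and since $H_c$ connects all labels,
$\psi=\pm\phi$. The second sum is then strictly positive. This
contradiction proves (\ref{closer}).

For $s=1/2$, (\ref{closer}) gives $E(j)<E(-j-1)$ for all $j\ge1/2$.
When $\Omega=0$, the reflection $u_i\to-u_i$ gives $E(j)=E(-j)$, and
the claim for that case follows. When $\Omega>0$, it remains to
compare a sector $j<0$ with $j'=-j$. Then $w_i=-u_i$, and we use the
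parity basis for $w_0=\pm1/2$ too. Now $\hat S_x$ is diagonal, $w_0$
has non-negative elements, and $U=-\Omega w_0$ flips the parity of
$w_0$ with a negative amplitude. Thus $H_c$ and $\hat R$ have all the
properties used above, and (\ref{diff}) gives $E(j)<E(-j)$. This
completes the proof of (\ref{order}).

\subsection{The $\varepsilon\times E$ model}
The ordering yields an exact form of the Hall rotation. Take $s=1/2$
and $\Omega>0$, and let $|j\rangle$ be the positive lowest state of
(\ref{hj}). The ground state is $|{-\frac12}\rangle$. The lowest
excitations that add or remove one unit of angular momentum have the
frequencies
\begin{equation}
\nu_+=E(\tfrac12)-E(-\tfrac12),\quad
\nu_-=E(-\tfrac32)-E(-\tfrac12).
\end{equation}
The complex field amplitude at the atom,
$\hat Z=r_1e^{i\theta_1}\propto\sum_\nu g_\nu(\hat X_\nu+i\hat Y_\nu)$,
raises $j$ by one. By positivity of the states,
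$z_+=\langle\frac12|\hat Z|{-\frac12}\rangle$ and
$z_-=\langle-\frac12|\hat Z|{-\frac32}\rangle$ are strictly positive.
For an initial state proportional to
$|{-\frac12}\rangle+\eta z_-|\frac12\rangle+\eta z_+|{-\frac32}\rangle$,
with any real $\eta\ne0$, the mean amplitude is proportional to
$e^{i\nu_+t}+e^{-i\nu_-t}$. That is,
\begin{equation}
\langle\hat Z\rangle_t=\langle\hat Z\rangle_0\,
e^{-i\omega_Ht}\cos\frac{(\nu_++\nu_-)t}2,
\end{equation}
where, by (\ref{order}),
\begin{equation}
\omega_H=\tfrac12\left[E(-\tfrac32)-E(\tfrac12)\right]>0 .
\end{equation}
The mean field oscillates along a line that turns uniformly, and it
has moved from the $x$ to the $y$ modes after a time $\pi/(2\omega_H)$.
{\it For these states, no choice of frequencies or non-zero couplings
stops or reverses the rotation.} Changing the sign of $\Omega$ gives
the mirror image. We stress that this concerns the lowest dressed
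states of the lossless system, whereas the simulation in
Ref.~\cite{larson} started from a large coherent state.

\subsection{Renner-Teller model}
In the $\Lambda$-atom of Ref.~\cite{larson}, two degenerate lower
states are coupled to a state of energy $E_3$ through the Gell-Mann
matrices $\hat\lambda_4$ and $\hat\lambda_6$. The triple
$(\hat\lambda_4,\hat\lambda_6,\hat\lambda_2)$ is a spin one, so this
model is (\ref{planar}) with $s=1$ and $U=E_3(1-\hat S_z^2)$. For any
number of mode pairs, (\ref{closer}) gives
\begin{equation}
E(0)<E(\pm2),\qquad E(\pm1)<E(\pm2)<\cdots .
\end{equation}
Only the $j=0$ singlet and the $j=\pm1$ doublet can therefore belong
to the ground level. Likewise, the ground level of $2s$ two-level
atoms coupled through their collective spin always has $|j|\le s$.

\section{Conclusions}
We have shown that the ground state symmetry suggested by the Berry
phase is exact for all linear Jahn-Teller doublets and triplets, with
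any finite set of modes. The same holds for the icosahedral models of
Sec.~\ref{sico} and for the gauge potentials of Sec.~\ref{sgauge}.
Apart from the cyclic doublet of order four, all of them obey the
bounds (\ref{overlap}) and (\ref{gap}). For the multimode
$\varepsilon\times E$ model we also ordered the lowest levels of all
angular momenta, and deduced a Hall rotation of fixed direction.

Some restriction on the couplings is unavoidable, since the rule fails
for the trigonal quintet~\cite{moate} and for strong quadratic
coupling~\cite{koizumi}. Several cases are left undecided. These
include the quartet when $K_{\mathrm g}-K_{\mathrm h}$ changes sign,
and the general spin-orbit multiplets of the double groups. Nor have
we ordered the excited levels within each $j$, which for a single
frequency was done in Ref.~\cite{iwahara}.

\end{document}
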